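\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\begin{center}{\Large A Lefschetz Theorem for Hypersurfaces of High Order\\
and its Applications}
\footnote[1]{{\bf AMS Classification 2020:} 13C20; 13D45; 14B15; 14C22.}
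\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $(R,\m)$ be an excellent normal local domain of dimension at least four, of any depth and any characteristic. We prove that there is an integer $N$ such that, for every non-zero $x\in\m^N$, a vector bundle on the punctured spectrum of $R$ is trivial as soon as it is trivial on the hypersurface $x=0$. For line bundles one can take $N=2\ell(H^2_\m(R))+1$. This answers a question of S. Spiroff on the restriction of divisor classes for all isolated singularities of dimension at least four. In characteristic zero we determine the answer for all complete normal domains of dimension at least four which are $\mathbb Q$-factorial in codimension three. We also extend the Lefschetz theorems of B. Bhatt, A.J. de Jong and J. Koll\'ar to bundles of higher rank and to mixed characteristic.
\end{abstract}

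\section{Introduction}

Let $(R,\m)$ be a Noetherian local ring with punctured spectrum $U$. For a non-zerodivisor $x\in\m$, let $U_x$ be the punctured spectrum of $R/xR$. By a theorem of Grothendieck \cite[XI.3.16]{SGA2}, the restriction $\Pic(U)\to\Pic(U_x)$ is injective when $\depth R\geq4$. Koll\'ar \cite[Problem 1]{K1} asked for its kernel when $R$ is only assumed to be normal, or $(S_2)$, of dimension at least four. The kernel is now known to vanish if $\depth R\geq3$ (see \cite{BJ,K2,St}). In depth two it can be non-zero \cite{BJ}. It is $p$-power torsion for excellent normal rings of characteristic $p$ \cite{BJ}, and unipotent for normal rings essentially of finite type over a field \cite[Theorem 7]{K2}.

Instead of assuming more depth, one may take $x$ in a high power of $\m$. If $R$ is an excellent normal domain and $R/xR$ satisfies $(R_1)$, there is a restriction map of divisor class groups
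$$\rho_x:\Cl(R)\longrightarrow\Cl((R/xR)'),$$
where $(R/xR)'$ is the normalization. Spiroff \cite{Sp} showed that a non-zero class cannot lie in the kernels of all $\rho_{x_n}$ when $x_n\to0$. This leaves the following problem of uniformity, raised in \cite{Sp} and pursued in characteristic $p$ in \cite{GS}.\\
{\bf Question.} When is there an integer $N$ such that $\rho_x$ is injective for every $x\in\m^N$ for which $R/xR$ satisfies $(R_1)$?

Spiroff found such an $N$ for isolated singularities of dimension at least four which contain a field of characteristic zero and have a finitely generated maximal Cohen--Macaulay module. The conjecture that such modules exist over all complete local domains has since been disproved \cite{O}. Our aim is to prove a uniform restriction theorem which needs no such module, no field and no isolated singularity, and which applies to modules of every rank. We call a finitely generated module $M$ {\it trivial on $U_x$} if $\widetilde M|_{U_x}\cong\cO_{U_x}^r$ for some $r$.

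\begin{theorem}\label{main}
Let $(R,\m)$ be a local ring of dimension $d\geq4$ which satisfies $(S_2)$ and is a quotient of a Gorenstein local ring. Let $Z$ be the finite set of primes $\p$ with $\dim R/\p=1$ and $\depth R_\p=2$, and put $h=\ell(H^2_\m(R))<\infty$.

\noindent{\rm(i)} There is an integer $N$, depending only on $R$, with the following property. If $x\in\m^N$ is a non-zerodivisor and $M$ is a reflexive module which is free at the primes of $Z$ and trivial on $U_x$, then $M$ is free. If $n_0\geq1$ and $\m^{n_0}H^i_\m(R)=0$ for $i=2,3$, one can take $N=2n_0+1$.

\noindent{\rm(ii)} If $x\in\m^{2rh+1}$ is a non-zerodivisor, then every vector bundle of rank $r\geq 1$ on $U$ whose restriction to $U_x$ is trivial is itself trivial. In particular, $\Pic(U)\to\Pic(U_x)$ is injective for $x\in\m^{2h+1}$.
\end{theorem}

Part (i) covers all vector bundles on $U$, with a bound independent of the rank. For bundles, both parts hold over every excellent $(S_2)$ ring of dimension at least four, as one sees by completing. The case $h=0$, $r=1$ of (ii) is the known theorem in depth three. Theorem \ref{main} answers the Question affirmatively for all isolated singularities of dimension at least four (Corollary \ref{isol}). For complete rings of characteristic zero and dimension at least four which are $\mathbb Q$-factorial in codimension three, it leads to an exact criterion: $N$ exists if and only if $U$ satisfies $(S_3)$ (Theorem \ref{char0}). We do not obtain such a criterion for other non-isolated singularities.

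The proof rests on the idea behind the splitting theorem of Cuong and Quy \cite{CQ}. They observed that the extension of local cohomology modules attached to $M/xM$ depends linearly on $x$, and they evaluated it by writing $x=\sum a_jb_j$. We apply this to the sequence
$$0\longrightarrow M/xM\longrightarrow\Gamma(U_x,\widetilde M|_{U_x})\longrightarrow H^2_\m(M)\longrightarrow0,$$
which is exact when $xH^2_\m(M)=0$. It does not split unless $H^2_\m(M)=0$, since the middle term has positive depth. Linearity nevertheless provides liftings which are too small to affect a basis. Hence a trivialization on $U_x$ lifts to $M$ once $x$ is deep enough with respect to the annihilator of $H^2_\m(M)$. This is shown in Section 2. In Section 3 we bound that annihilator independently of $M$ and $x$, by applying the same idea to the dualizing complex. The length computations there adapt the Euler characteristics of coherent triples, which are used in \cite{St} for line bundles in depth three. Section 4 contains the applications.

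\section{Small liftings and the index}

In this section $R$ is a quotient of a Gorenstein local ring, satisfies $(S_2)$, and has dimension $d\geq3$. Then $R$ is catenary and equidimensional, and has no embedded primes. We write $P[x]=0:_Px$ and $P/x=P/xP$.

Let $D$ be a normalized dualizing complex. For a finitely generated module $M$, put $K^i(M)=H^{-i}(\mathrm{RHom}(M,D))$. The Matlis dual of $K^i(M)$ is $H^i_\m(M)$, and $K^i(M)_\p\cong K^{i-\dim R/\p}(M_\p)$. If $M$ is reflexive, then $\depth M_\p\geq\min\{2,\hgt\p\}$ for all $\p$, and therefore
\begin{equation}\label{dim}
\dim K^i(M)\leq i-2\quad\text{for }2\leq i<d.
\end{equation}
In particular $H^2_\m(M)$ has finite length. If $E$ is a vector bundle on $U$, then $\Gamma(U,E)$ is the dual of any finitely generated module extending $E^\vee$, and it is reflexive.

Let $x\in\m$ be a non-zerodivisor and put $B=\Gamma(U_x,\cO_{U_x})$. Suppose that $M$ is reflexive and trivial of rank $r$ on $U_x$. Since $x$ is $M$-regular, every lifting to $M_\p$ of a basis of $M_\p/x$ is a basis, for $\p\in U_x$. Moreover, a trivialization gives an exact sequence
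\begin{equation}\label{B}
0\longrightarrow M/x\longrightarrow B^r\longrightarrow H^2_\m(M)[x]\longrightarrow0.
\end{equation}
The case $M=R$ shows that $B$ is a finite $R$-algebra. Clearly $H^0_\m(B)=0$.

The next lemma is the form in which we use the linearity of \cite[Theorem 2.2]{CQ}.

\begin{lemma}\label{lin}
Let $C$ be a complex of $R$-modules, and let $\fa,\fb$ be ideals with $\fa H^{i+1}(C)=0$. For $x\in\fa\fb$, let $F$ be the $i$-th cohomology of the cone of $x:C\to C$, and let $P\subseteq F$ be the image of $H^i(C)$. Then
$$F=P+(\fb P:_F\fa).$$
\end{lemma}

\begin{proof}
The cone has terms $C^i\oplus C^{i+1}$ and differential $(c,z)\mapsto(\partial c-xz,-\partial z)$. So an element of $F$ is the class of a pair $(c,z)$ with $\partial z=0$ and $\partial c=xz$. Write $x=\sum a_jb_j$ with $a_j\in\fa$ and $b_j\in\fb$. Choose $c_j$ with $\partial c_j=a_jz$, and let $s$ be the class of $(\sum b_jc_j,z)$. Then $[(c,z)]-s\in P$.

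For $a\in\fa$, choose $c_a$ with $\partial c_a=az$. Adding the coboundary $(-xc_a,-az)$ of $(0,c_a)$, we obtain
$$as=\sum b_j\,[(ac_j-a_jc_a,0)].$$
Each $ac_j-a_jc_a$ is a cocycle of $C$. Hence $as\in\fb P$.
\end{proof}

\begin{proposition}\label{lift}
Let $M$ be a reflexive module with $\m^nH^2_\m(M)=0$, where $n\geq0$, and let $x\in\m^{2n+1}$ be a non-zerodivisor. If $M$ is trivial on $U_x$, then $M$ is free.
\end{proposition}

\begin{proof}
Let $C$ be the \v Cech complex of $\widetilde M$ for a finite affine covering of $U$. Then $H^0(C)=M$ and $H^1(C)=H^2_\m(M)$, and the cone of $x$ is quasi-isomorphic to $C/xC$. Apply Lemma \ref{lin} with $i=0$, $\fa=\m^n$ and $\fb=\m^{n+1}$. It shows that every element of $F=B^r$ is the sum of an element of $M/x$ and an element $s$ with $\m^ns\subseteq\m^{n+1}B^r$.

The coordinates of such an $s$ lie in the Jacobson radical of $B$. Indeed, suppose that one of them is outside a maximal ideal $\mathfrak n$. Then $\m^nB_{\mathfrak n}=\m^{n+1}B_{\mathfrak n}$, so $\m^nB_{\mathfrak n}=0$ by Nakayama's lemma. Thus $\m^n$ kills an element outside $\mathfrak n$, which contradicts $H^0_\m(B)=0$.

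Consequently $M$ contains $r$ elements whose images form a basis of $B^r$. They define a map $\varphi:R^r\to M$ which is bijective at every point of $U_x$. The supports of $\ker\varphi$ and $\coker\varphi$ meet $V(x)$ at most in $\m$, so they consist of primes of height at least $d-1\geq2$. Hence $\ker\varphi=0$. For each such prime $\p$ we have $H^0_{\p R_\p}(M_\p)=0$ and $H^1_{\p R_\p}(R_\p)=0$, so $\p$ is not associated to $\coker\varphi$. Thus $\varphi$ is an isomorphism.
\end{proof}

We shall compare modules which agree on $U$. Let $P,P'$ be finitely generated, and let $\alpha:\widetilde{P'}|_U\to\widetilde P|_U$ be an isomorphism. By Deligne's formula
$$\Hom(\widetilde{P'}|_U,\widetilde P|_U)=\varinjlim_k\Hom(\m^kP',P),$$
$\alpha$ is induced by a map $g:P''\to P$, where $P''\subseteq P'$ has finite colength. The {\it index}
$$\ind(P,P')=\ell(\coker g)-\ell(\ker g)-\ell(P'/P'')$$
does not change when $P''$ is shrunk, so it depends only on $\alpha$. It is additive under composition of identifications. It equals $\ell(P)-\ell(P')$ for modules of finite length. For two submodules of finite colength in a module $Q$, it equals $\ell(Q/P')-\ell(Q/P)$.

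\begin{lemma}\label{index}
If two finite exact sequences of finitely generated modules, beginning and ending with zero, are identified over $U$, then the alternating sum of the indices of their terms is zero. In particular, if $P$ and $P'$ are identified over $U$ and $y\in R$, then
\begin{equation}\label{herb}
\ind(P/y,P'/y)=\ind(P[y],P'[y]).
\end{equation}
\end{lemma}

\begin{proof}
It is enough to treat short exact sequences, with terms $P_i$ and $P_i'$ for $i=1,2,3$. Choose $g:\m^kP_2'\to P_2$ inducing the middle identification. The image of $P_1'\cap\m^kP_2'$ in $P_3$ has finite length. By the Artin--Rees lemma it is zero once $k$ is increased enough. Then $g$ induces a map of short exact sequences, and the snake lemma gives the first assertion. For the second, use $0\to P[y]\to P\to P\to P/y\to0$.
\end{proof}

\section{Proof of the main theorem}

We now assume $d\geq4$, and begin with three lemmas. For a reflexive module $M$, put
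$$T_M=K^3(M),\qquad T_M^\circ=\ker\Big(T_M\to\bigoplus_{\p\in Z}(T_M)_\p\Big),\qquad\overline T_M=T_M/T_M^\circ.$$
We omit the subscript when $M=R$. By (\ref{dim}), $\dim T\leq1$. The support of $T$ in $U$ is $Z$, so $Z$ is finite and $T^\circ=H^0_\m(T)$. For a fixed non-zerodivisor $x\in\m$, put
$$Q=K^2(R/x),\qquad c(M)=\ell(K^2(M)[x])=\ell(H^2_\m(M)/x)=\ell(H^2_\m(M)[x]).$$

In the first two lemmas, $M$ is reflexive, free at the primes of $Z$, and trivial of rank $r$ on $U_x$. We fix a trivialization. By (\ref{B}), both $M/x$ and $(R/x)^r$ have finite colength in $B^r$. This identifies $K^i(M/x)$ with $K^i(R/x)^r$ for $i\geq2$. The long exact sequence for multiplication by $x$ on $M$ therefore reads
\begin{equation}\label{les}
K^3(R/x)^r\longrightarrow T_M\overset{x}{\longrightarrow}T_M\longrightarrow Q^r\longrightarrow K^2(M)[x]\longrightarrow0.
\end{equation}

Every minimal prime of $R$ is contained in a point of $U_x$. So $M$ has rank $r$ at all minimal primes, and hence at the primes of $Z$. For each $\p\in Z$ choose an isomorphism $R_\p^r\cong M_\p$, taking it to lift the given trivialization when $x\in\p$. These isomorphisms realize $\overline T_M$ and $\overline T^{\,r}$ as submodules of $W=\bigoplus_{\p\in Z}T_\p^r$, and both agree with $W$ over $U$.

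\begin{lemma}\label{count}
The module $T_M^\circ/x$ has finite length, and
$$c(M)+\ell(T_M^\circ/x)=r\big(c(R)+\ell(T^\circ/x)\big).$$
\end{lemma}

\begin{proof}
The module $T_M^\circ$ vanishes at the primes of $Z$. For $\p\in U_x\setminus Z$ we have $(T_M)_\p\cong T_\p^r=0$. This proves the first assertion.

Let $\Lambda$ be the image of $T_M[x]$ in $W$. By (\ref{les}), it is the image of the composite $K^3(R/x)^r\to T_M\to W$. The component of this map at $\p\in Z$ is zero if $x\notin\p$. If $x\in\p$, it coincides with the corresponding component for the module $R^r$, by our choice of the basis of $M_\p$. Hence $\Lambda$ is the same for $M$ and for $R^r$.

The snake lemma gives an exact sequence
$$0\longrightarrow\Lambda\longrightarrow\overline T_M[x]\longrightarrow T_M^\circ/x\longrightarrow T_M/x\longrightarrow\overline T_M/x\longrightarrow0,$$
which is identified over $U$ with the same sequence for $R^r$. The first terms have index zero. The indices of the second and last terms cancel by (\ref{herb}). So Lemma \ref{index} yields
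$$\ind(T_M/x,T^r/x)=\ell(T_M^\circ/x)-r\,\ell(T^\circ/x).$$

On the other hand, (\ref{les}) embeds $T_M/x$ and $T^r/x$ in $Q^r$, with colengths $c(M)$ and $r\,c(R)$. These embeddings induce the same identification over $U$ as before. Indeed, both modules vanish on $U$ outside $Z\cap V(x)$, and at the primes of this set the chosen bases lift the trivialization. Thus the index also equals $r\,c(R)-c(M)$.
\end{proof}

Fix $n_0\geq1$ such that $\m^{n_0}$ annihilates $K^2(R)$ and $T^\circ$.

\begin{lemma}\label{ann}
Let $t\in\m^{n_0}$ lie outside all primes of $Z$, and let $\fb$ be an ideal with $\fb T\subseteq tT$. If $x\in\m^{n_0}\fb$, then $t$ annihilates $K^2(M)[x]$.
\end{lemma}

\begin{proof}
Put $P=T/x\subseteq Q$ and $P_M=T_M/x\subseteq Q^r$. The cone of $x$ on $D$ is $\mathrm{RHom}(R/x,D)[1]$, whose cohomology in degree $-3$ is $Q$. So Lemma \ref{lin}, with $C=D$, $i=-3$ and $\fa=\m^{n_0}$, gives $Q=P+(\fb P:_Q\m^{n_0})$. It follows that
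$$tQ\subseteq tP+\fb P=tP.$$
Since $xT\subseteq tT$, we have $P/tP=T/tT$. The element $t$ kills $T^\circ$ and is regular on $W$. Therefore
\begin{equation}\label{Qt}
\ell(Q/tQ)=\ell(Q/P)+\ell(P/tP)=c(R)+\ell(T^\circ)+\ell(\overline T/t).
\end{equation}

As $t$ is regular on $\overline T_M$ and on $\overline T$, formula (\ref{herb}) gives $\ell(\overline T_M/t)=r\,\ell(\overline T/t)$. Using Lemma \ref{count} and (\ref{Qt}), we get
\begin{align*}
\ell(Q^r/tP_M)&=c(M)+\ell\big(T_M/(x,t)T_M\big)\\
&\leq c(M)+\ell(T_M^\circ/x)+\ell(\overline T_M/t)\\
&=r\big(c(R)+\ell(T^\circ/x)+\ell(\overline T/t)\big)\ \leq\ \ell(Q^r/tQ^r).
\end{align*}
Since $tP_M\subseteq tQ^r$, these two modules are equal. Hence $t$ kills $Q^r/P_M\cong K^2(M)[x]$.
\end{proof}

For vector bundles Lemma \ref{count} can be sharpened. The argument extends the polynomial method of \cite{St} from line bundles to tensor powers of an arbitrary bundle.

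\begin{lemma}\label{poly}
Let $x\in\m$ be any non-zerodivisor, and let $E$ be a vector bundle of rank $r\geq1$ on $U$ which is trivial on $U_x$. Then $c(\Gamma(U,E))=r\,c(R)$.
\end{lemma}

\begin{proof}
Fix a trivialization of $E|_{U_x}$. For a coherent sheaf $\cF$ on $U$, choose finitely generated modules $P$ and $P_E$ extending $\cF$ and $\cF\otimes E$. Over $U$, the trivialization identifies $P_E/x$ with $(P/x)^r$, and $P_E[x]$ with $P[x]^r$. Put
$$\chi(\cF,E)=\ind\big(P_E/x,(P/x)^r\big)-\ind\big(P_E[x],P[x]^r\big).$$
By (\ref{herb}), this number is independent of $P$ and $P_E$.

A short exact sequence of coherent sheaves on $U$ extends to one of finitely generated modules. Applying Lemma \ref{index} to the six-term sequences of kernels and cokernels of $x$, we see that $\chi(-,E)$ is a homomorphism on the Grothendieck group $G_0(U)$. Give $E^{\otimes n}$ the induced trivialization. Composition of identifications shows that
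\begin{equation}\label{rec}
\chi(\cO_U,E^{\otimes(n+1)})=\chi(E^{\otimes n},E)+r\,\chi(\cO_U,E^{\otimes n}).
\end{equation}

Let $\theta$ be the endomorphism of $G_0(U)$ given by tensoring with $E$. On each integral closed subscheme, $E$ is generically isomorphic to $\cO^r$. So $\theta-r$ lowers the filtration by dimension of support, and is nilpotent. By the binomial formula,
$$r^{-n}\chi(E^{\otimes n},E)=r^{-n}\chi(\theta^n[\cO_U],E)$$
is a polynomial in $n\geq0$. By (\ref{rec}), so is $u(n)=r^{-n}\chi(\cO_U,E^{\otimes n})$, and $u(0)=0$.

Put $M_n=\Gamma(U,E^{\otimes n})$. Sequence (\ref{B}) gives $u(n)=c(R)-r^{-n}c(M_n)$. Lemma \ref{count}, applied to $M_n$, shows that
$$0\leq r^{-n}c(M_n)\leq c(R)+\ell(T^\circ).$$
Thus the polynomial $u$ is bounded on the non-negative integers, hence zero. The equality $u(1)=0$ is the assertion.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}.} (i) By prime avoidance, $\m^{n_0}$ is generated by elements $t_1,\dots,t_s$ outside the primes of $Z$. Each $T/t_jT$ has finite length, so there is $k\geq n_0+1$ with $\m^kT\subseteq t_jT$ for all $j$. Put $N=n_0+k$. If $\m^{n_0}H^3_\m(R)=0$, then $\m^{n_0}T=0$; we may then take $k=n_0+1$, which gives $N=2n_0+1$.

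Let $x\in\m^N$ and $M$ be as in the statement, and put $H=H^2_\m(M)$. Lemma \ref{ann} with $\fb=\m^k$ shows that $\m^{n_0}$ kills $K^2(M)[x]$. By Matlis duality,
$$\m^{n_0}H\subseteq xH\subseteq\m^{n_0+1}H.$$
Since $H$ has finite length, $\m^{n_0}H=0$. As $N\geq2n_0+1$, the module $M$ is free by Proposition \ref{lift}.

(ii) Let $E$ be the bundle, and put $M=\Gamma(U,E)$ and $H=H^2_\m(M)$. By Lemma \ref{poly}, $\ell(H/xH)\leq rh$. Hence $\m^{rh}H\subseteq xH\subseteq\m^{rh+1}H$, so $\m^{rh}H=0$. Now Proposition \ref{lift} applies with $n=rh$.\hfill$\Box$

\section{Applications}

We return first to the Question. Let $R$ be an excellent normal local domain, and suppose that $R/x$ satisfies $(R_1)$. The regular locus $V_x$ of $R/x$ lies in the regular locus $V$ of $R$. We have $\Cl(R)=\Pic(V)$ and $\Cl((R/x)')=\Pic(V_x)$, and $\rho_x$ is the restriction of line bundles.

If $U$ satisfies $(S_3)$, then $U_x$ is normal by Serre's criterion. Since $U_x\setminus V_x$ has codimension at least two, a line bundle on $U_x$ which is trivial on $V_x$ is then trivial. The same holds on the punctured spectra of the local rings of $U_x$.

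The following corollary removes the hypotheses on the characteristic and on maximal Cohen--Macaulay modules from Spiroff's theorem \cite{Sp}, and makes the bound explicit.

\begin{corollary}\label{isol}
Let $R$ be an excellent normal local domain of dimension at least four. Suppose that $U$ is regular or, more generally, locally factorial and $(S_3)$. Put $h=\ell(H^2_\m(R))$. Then $\rho_x$ is injective for every $x\in\m^{2h+1}$ such that $R/x$ satisfies $(R_1)$.
\end{corollary}

\begin{proof}
Here $\Cl(R)=\Pic(U)$, and a class in $\ker\rho_x$ is trivial on $U_x$. Apply Theorem \ref{main} (ii) to the completion.
\end{proof}

For non-isolated singularities of characteristic zero, the condition $(S_3)$ turns out to be exactly what is needed. The use of the exponential below is classical in the study of class groups (see \cite{D}); for its use in the Lefschetz problem see \cite[Section 1]{BJ}. To prove necessity we need three known results on an excellent normal local domain $A$ containing $\mathbb Q$.
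\begin{itemize}
\item[(a)] There is a proper birational morphism $\pi:Y\to\Spec A$ with $Y$ regular, which is an isomorphism over the regular locus \cite{T}.
\item[(b)] If $Y_0$ is the closed fibre of such a morphism, then $H^i_{Y_0}(Y,\cO_Y)=0$ for $i<\dim A$. This is the dual form of Grauert--Riemenschneider vanishing \cite{Mu}.
\item[(c)] Every positive power of the maximal ideal contains an element which avoids finitely many given non-maximal primes, and which lies in $\mathfrak q^{(2)}$ for no non-maximal prime $\mathfrak q$ \cite{F}.
\end{itemize}

\begin{theorem}\label{char0}
Let $R$ be a complete normal local domain containing $\mathbb Q$, of dimension at least four. Assume that $\Cl(R_\p)$ is a torsion group for every prime $\p$ of height three. Then the following are equivalent.

\noindent{\rm(i)} There is $N$ such that $\rho_x$ is injective for all $x\in\m^N$ for which $R/x$ satisfies $(R_1)$.

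\noindent{\rm(ii)} $U$ satisfies $(S_3)$.

\noindent In this case one can take $N=2n_0+1$, where $n_0\geq1$ and $\m^{n_0}H^i_\m(R)=0$ for $i=2,3$. The implication {\rm(i)}$\Rightarrow${\rm(ii)} holds without the assumption on primes of height three.
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i). Here $Z=\emptyset$, so $n_0$ exists. Let $x\in\m^{2n_0+1}$, and let $M$ be a reflexive module of rank one whose class lies in $\ker\rho_x$. It suffices to show that $M$ is free at every point of $U_x$. For then $M$ is trivial on $U_x$, and Theorem \ref{main} (i) applies.

Suppose that $\p\in U_x$ is minimal with $M_\p$ not free. Since $R/x$ satisfies $(R_1)$, we have $\hgt\p\geq3$. So $A=R_\p$ has depth at least three. Let $U'_n$ be the punctured spectrum of $A/x^n$. Then $M$ induces a line bundle $L_n$ on $U'_n$, and $L_1$ is trivial.

The units of $\Gamma(U'_1,\cO)=A/x$ lift to $A$. Hence, by means of $a\mapsto\exp(xa)$,
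$$\ker\big(\Pic(U'_{n+1})\to\Pic(U'_1)\big)=H^1(U'_{n+1},1+x\cO)\cong H^1(U'_n,\cO)\cong H^3_{\p A}(A)[x^n].$$
Under these isomorphisms, restriction from level $n+1$ to level $n$ is multiplication by $x$. So the bundles $L_{n+1}$ correspond to elements $\xi_n\in H^3_{\p A}(A)$ with $\xi_n=x\xi_{n+1}$.

If $\hgt\p=3$, each $\xi_n$ is a torsion element of a $\mathbb Q$-vector space. If $\hgt\p\geq4$, then $H^3_{\p A}(A)$ has finite length by $(S_3)$. In both cases all $\xi_n$ vanish, and all $L_n$ are trivial. Proposition \ref{lift}, applied to $A$ and a high power of $x$, shows that $M_\p$ is free. This is a contradiction.

(i)$\Rightarrow$(ii). Suppose that $\p\neq\m$ has height at least three and $\depth R_\p=2$. Take $\pi:Y\to\Spec R$ as in (a), and put $H=H^1(Y,\cO_Y)$. This is a finitely generated module, and $H_\p\neq0$. For otherwise the Leray spectral sequence with supports would embed $H^2_{\p R_\p}(R_\p)\neq0$ in the group which vanishes by (b) for $A=R_\p$ and $i=2$.

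Given $N\geq1$, choose $x\in\m^N$ as in (c), outside $\p$ and outside the finitely many singular primes of height two. Then $R/x$ satisfies $(R_1)$. We show that $\rho_x$ is not injective.

Let $Y_n\subseteq Y$ be defined by $x^n$. If $\zeta\in H$ is represented by a \v Cech cocycle $(\zeta_{ij})$ on an affine covering, then $(\exp(x\zeta_{ij}))$ defines a line bundle on the $x$-adic completion of $Y$. By Grothendieck's existence theorem, this gives a homomorphism
$$\varepsilon:H\longrightarrow\ker\big(\Pic(Y)\to\Pic(Y_1)\big).$$
Let $H_0$ be the $x$-power torsion of $H$, and choose $k$ with $x^kH_0=0$. As $x\notin\p$, we have $H\neq H_0$. By Nakayama's lemma there is $\eta\in H\setminus(H_0+xH)$. We claim that $\varepsilon(x^k\eta)\neq0$.

On $Y_{k+2}$ this bundle has cocycle $1+x^{k+1}\eta_{ij}$. Suppose that it is trivial, and consider
$$0\longrightarrow\cO_{Y_1}\longrightarrow\cO_{Y_{k+2}}^*\longrightarrow\cO_{Y_{k+1}}^*\longrightarrow1.$$
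Then $\eta|_{Y_1}$ is the coboundary of a unit $u\in\Gamma(Y_{k+1},\cO)$. Local liftings of $u$ satisfy $u_j-u_i=x^{k+1}\zeta_{ij}$, where the class $\zeta$ lies in $H_0$. Thus
$$\eta|_{Y_1}=(u|_{Y_1})^{-1}\zeta|_{Y_1}.$$
The obstruction to lifting $u|_{Y_1}$ to $\Gamma(Y,\cO_Y)=R$ is $x^k\zeta=0$. A lifting $v$ does not vanish on the closed fibre, so it is a unit of $R$. Now $\eta-v^{-1}\zeta$ lies in the kernel of $H\to H^1(Y_1,\cO)$, which is $xH$. This contradicts the choice of $\eta$ and proves the claim.

So $\varepsilon(H)$ is a non-zero divisible group. The kernel of $\Pic(Y)\to\Pic(V)=\Cl(R)$ is generated by the finitely many exceptional divisors, and therefore cannot contain $\varepsilon(H)$. Hence some $\varepsilon(\zeta)$ is non-zero in $\Cl(R)$. It is trivial on $V_x\subseteq Y_1$, so it belongs to $\ker\rho_x$.
\end{proof}

The hypotheses on the dimension and on the primes of height three cannot be omitted. The next example is a version of higher order of the ordinary double point in \cite[Remark 8]{K2}.

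\begin{example}
Let $S=\mathbb C[[u_0v_0,u_0v_1,u_1v_0,u_1v_1]]$ be the completed cone over $\mathbb P^1\times\mathbb P^1$. Choose maps $f,g:\mathbb P^1\to\mathbb P^1$ of degree $n$ with disjoint branch loci. The curve $C$ given by $f(u)=g(v)$ is smooth of bidegree $(n,n)$, and $\cO(n,-n)|_C$ is trivial. Its equation $x_n$ lies in the $n$-th power of the maximal ideal, and $S/x_n$ has regular punctured spectrum. The divisorial module attached to $\cO(n,-n)$ needs $2n+1$ generators, and its class lies in $\ker\rho_{x_n}$.

So no $N$ exists for the three-dimensional isolated singularity $S$. The same elements and modules show that none exists for the Cohen--Macaulay normal domains $S[[t_1,\dots,t_j]]$.
\end{example}

Theorem \ref{main} also gives information about an arbitrary hypersurface, since it applies to the powers of its equation. Bhatt and de Jong \cite{BJ} proved, using absolute integral closures, that the kernel of $\Pic(U)\to\Pic(U_x)$ is $p$-power torsion for normal rings of characteristic $p$. We obtain this without normality and also in mixed characteristic. In characteristic $p$ the exponent is independent of the hypersurface and of the bundle.

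\begin{corollary}
Let $R$ be an excellent local ring of dimension at least four which satisfies $(S_2)$, and let $x\in\m$ be any non-zerodivisor. Let $h$ and $N$ be the integers of Theorem \ref{main} for the completion of $R$.

\noindent{\rm(i)} If $R/\m$ has characteristic $p>0$, then the kernel of $\Pic(U)\to\Pic(U_x)$ is $p$-power torsion.

\noindent{\rm(ii)} If $R$ has characteristic $p>0$, this kernel is killed by every $p^e\geq2h+1$. Moreover, if a vector bundle $E$ on $U$ is trivial on $U_x$, then its Frobenius pull-back $F^{e*}E$ is trivial whenever $p^e\geq N$.
\end{corollary}

\begin{proof}
(i) Let $G_j$ be the kernel of $\Pic(U)\to\Pic(U_{x^j})$. By Theorem \ref{main} (ii), $G_{2h+1}=0$. For $j\geq1$, the sequence
$$0\longrightarrow\cO_{U_x}\longrightarrow\cO^*_{U_{x^{j+1}}}\longrightarrow\cO^*_{U_{x^j}}\longrightarrow1$$
shows that $G_j/G_{j+1}$ is a subquotient of the group $H^1(U_x,\cO)=H^2_\m(R/x)$. Since $p\in\m$, every element of this group is killed by a power of $p$.

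(ii) The $e$-th Frobenius of $R/x^{p^e}$ factors through $R/x$. So $F^{e*}E$ is trivial on $U_{x^{p^e}}$, and Theorem \ref{main} applies to $x^{p^e}$. For a line bundle $L$ we have $F^{e*}L=L^{p^e}$.
\end{proof}

Finally, recall Horrocks' theorem that a vector bundle on $\mathbb P^n$, $n\geq3$, splits if its restriction to a hyperplane splits. Passing to cones gives an analogue on every normal projective variety of dimension at least three. The degree bound depends neither on the bundle nor on its rank.

\begin{corollary}
Let $X$ be a normal projective variety of dimension at least three over an algebraically closed field, and let $\cO(1)$ be ample. There is $m_0$ such that the following holds for all $m\geq m_0$ and every divisor $X_0\in|\cO(m)|$. If the restriction of a vector bundle $E$ to $X_0$ is a direct sum of twists of $\cO_{X_0}$, then $E$ is a direct sum of twists of $\cO_X$.
\end{corollary}

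\begin{proof}
The section ring $S=\bigoplus_{j\geq0}H^0(X,\cO(j))$ is a normal domain of dimension at least four. Let $N$ be given by Theorem \ref{main} (i) for $R=S_{S_+}$, and choose $m_0$ with $S_m\subseteq S_+^N$ for all $m\geq m_0$.

The module $M=\bigoplus_jH^0(X,E(j))$ is reflexive. On the punctured cone it is the pull-back of $E$, so it is locally free there. The twists of $\cO_{X_0}$ pull back to trivial bundles, so $M\otimes_SR$ is trivial on $U_x$, where $x\in S_m$ defines $X_0$. Hence $M\otimes_SR$ is free, and $M$ is a graded free module.
\end{proof}

\end{document}
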